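\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\mean}{\mathbf{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcommand{\Ybar}{\overline{Y}}

\begin{document}

\title{Sign changes of cyclotomic Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borwein and Choi conjectured in 1999 that a polynomial with $N$ coefficients,
each equal to $\pm1$, and with all its roots on the unit circle, factors along
a chain of divisors of $N$. They proved this when $N$ is odd.

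We prove the conjecture whenever $N$ has at most four distinct odd prime
factors. We also prove it, for any number of prime factors, whenever no two odd
divisors of $N$ have ratio strictly between $1$ and $2$. We do not obtain it for
every $N$: the first length left open is $1\,021\,020$. The main tool is an
exact correlation identity for the sequence of sign changes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cyclotomic Littlewood polynomials}
A \emph{Littlewood polynomial of length $N$} is a polynomial
$P=\sum_{n=0}^{N-1}a_nx^n$ with every $a_n=\pm1$. It is called
\emph{cyclotomic} if all its roots are roots of unity. By Kronecker's theorem,
this is the same as asking that $P$ have Mahler measure $1$.

Each factorization $N=p_1p_2\cdots p_r$ into primes, not necessarily distinct,
gives examples. Writing $\Phi_p=1+x+\dots+x^{p-1}$, they are
\begin{equation}\label{BCform}
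P(x)=\pm\,\Phi_{p_1}(\pm x)\,\Phi_{p_2}(\pm x^{p_1})\cdots
\Phi_{p_r}(\pm x^{p_1\cdots p_{r-1}}),
\end{equation}
with independent signs. Borwein and Choi \cite{BC} conjectured that there are no
others.

Theorem \ref{mainthm}, which is our main result, shows that the length $N$ of a
counterexample must have all of the following properties.
\begin{itemize}
\item It has at least five distinct odd prime factors. If it has exactly five,
then its odd part is at least $19$ times their product.
\item It has two odd divisors $e,e'$ with $e<e'<2e$.
\item It is divisible by $4$.
\end{itemize}
Thus the conjecture holds for $N=2^tp^aq^br^cs^d$ with arbitrary primes and
exponents, and for all $N<1\,021\,020$. This falls short of the full conjecture.
One specific configuration of three sign changes stands in the way (Definition
\ref{obstruction}), and Remark \ref{remaining} describes a statement that would
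remove it.

\subsection{Sign changes: motivation}\label{motivation}
Put
\[
\tau_j=\frac{1-x^j}{1+x^j}.
\]
Take $P=\Phi_3(-x)\Phi_2(x^3)\Phi_2(-x^6)$ and repeat its twelve coefficients
periodically. The sign changes of the resulting sequence are recorded by
\[
\frac{(1-x)P}{1-x^{12}}=\tau_1\tau_3^{-1}\tau_6
=1-2x+2x^2-2x^4+2x^5-2x^6+\cdots .
\]
They fall into two sets. The factors of odd index account for the set $X$ of
integers prime to $3$, and the factor of even index accounts for the set $Y$ of
multiples of $6$.

In the same way, every cyclotomic Littlewood polynomial gives a finite product
$G=\prod\tau_j^{b_j}$ with coefficients in $\{0,\pm2\}$ after the constant term,
and two sets $X$ and $Y$. If $G^+$ is the product of the factors of even index,
then
\begin{equation}\label{introsquare}
G(x)G(-x)=G^+(x)^2 .
\end{equation}
We use this equation in two ways. Its lowest terms control the first few sign
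changes (\S\ref{lowest}). One should not expect that to be enough, since Gauss's
infinite product $\prod_{j\geq1}\tau_j=1-2x+2x^4-2x^9+\cdots$ also records the
sign changes of a sequence of signs. Finiteness of the product enters when we
compare double poles in \eqref{introsquare}, which gives an identity between
averages over a full period (\S\ref{squaring}).

This identity turns out to be the case of equality in two elementary
inequalities. The first shows that $G^+$ again has coefficients in $\{0,\pm2\}$,
which makes induction possible. The second controls what happens near the places
where $X$ and $Y$ come closest (\S\ref{neighbours}).

\subsection{Connection to earlier work}
Borwein and Choi \cite{BC} proved their conjecture when $N$ is odd or a power of
$2$, and supported it by computation. Thangadurai \cite{Th} treated a class of
polynomials of length $2^tp^a$. Akhtari and Choi \cite{AC} proved the conjecture
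for all lengths $2^tp^a$ and for polynomials without repeated roots. Hong and
Cao \cite{HC} obtained further cases by a transformation of the multiplicities
of the cyclotomic factors.

Two of our ingredients come from \cite{BC}. One is reduction modulo $2$: Lemma
\ref{product} restates their description of cyclotomic polynomials with odd
coefficients. The other is Graeffe's root squaring. Moreover, when $Y$ is empty,
Lemma \ref{firstorder} plays the part of the argument with Newton's identities
that is used for odd $N$. To our knowledge, the averaging arguments of
\S\ref{squaring} and \S\ref{neighbours} have not been applied to this problem
before. We prove everything that we use.

\subsection{Notation}

\subsubsection{Integers}
We always write $N=2^tM$ with $M$ odd, and $\rad(M)$ is the product of the
primes dividing $M$. The \emph{type} of an integer $n$ is
\[
\ty{n}=\gcd(n,M).
\]
For a prime $p$, we write $\ty{n}_p$ and $M_p$ for the largest powers of $p$
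dividing $\ty{n}$ and $M$. The $n$th cyclotomic polynomial is $\Phi_n$.

\subsubsection{Averages}
If $f$ is a periodic function on $\Z$, then $\mean[f(n)]$ is its mean over a
period. The density of a periodic set $Z$ is $\delta(Z)$. Note that
$\delta(Z)=0$ only if $Z$ is empty.

\subsubsection{Power series}
We write $\ord f$ for the lowest exponent that occurs in a nonzero power series
$f$.

\section{Flat products}\label{flat}

In this section we pass from a polynomial to its sequence of sign changes and
introduce the sets $X$ and $Y$.

\subsection{The product attached to a polynomial}
A \emph{$\tau$-product of modulus $N$} is a rational function
\[
G=\prod_{j\mid N}\tau_j^{b_j},\qquad b_j\in\Z .
\]
We put $b_j=0$ when $j\nmid N$. Both $\tau_j$ and $\tau_j^{-1}$ are congruent to
$1+2\sum_{k\geq1}x^{jk}$ modulo $4$. Therefore
\begin{equation}\label{parity}
G=1+2\sum_{n\geq1}u(n)x^n,\qquad u(n)\in\Z,\qquad
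u(n)\equiv\sum_{j\mid n}b_j\pmod 2 .
\end{equation}

\begin{defn}
We call $G$ \emph{flat} if $u(n)\in\{0,\pm1\}$ for all $n\geq1$. We call it
\emph{alternating} if, in addition, successive nonzero values of $u$ have
opposite signs.
\end{defn}

\begin{lem}\label{product}
Let $P$ be a cyclotomic Littlewood polynomial of length $N$ with $a_0=1$, and
extend $(a_n)$ with period $N$. Then $G=(1-x)P/(1-x^N)$ is an alternating
$\tau$-product of modulus $N$, and $u(n)=(a_n-a_{n-1})/2$.
\end{lem}

\begin{proof}
We have $G=(1-x)\sum_{n\geq0}a_nx^n$, so we need only show that $G$ is a
$\tau$-product of modulus $N$. Modulo $2$ we have
$(1-x)P\equiv(1-x^M)^{2^t}$, and $\Phi_{2^kd}\equiv\Phi_d^{\varphi(2^k)}$ for
odd $d$. If $\Phi_{2^kd}$ divides $P$, it follows that $d\mid M$ and
$\varphi(2^k)\leq2^t$. So every root of $P$ has order dividing $2N$, and $G$ is
a product of integer powers of the polynomials $1-x^k$ with $k\mid 2N$.

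Applying $1-x^{2j}=(1-x^j)^2\tau_j^{-1}$ repeatedly, we write $G$ as a
$\tau$-product of modulus $N$ times $\prod_{d\mid M}(1-x^d)^{c_d}$. Since
$G\equiv1\pmod2$, this last factor equals $1$ in $\F_2(x)$. If $d$ were the
largest index with $c_d\neq0$, that factor would have a zero or a pole at an
element of order $d$ in $\overline{\F}_2^{\,\times}$. So all the $c_d$ vanish.
\end{proof}

\subsection{Periodicity}
The poles of a $\tau$-product of modulus $N$ are $2N$th roots of unity. If the
product is flat they are simple, because $|G(x)|\leq(1+|x|)/(1-|x|)$ in the unit
disc.

\begin{lem}\label{fourier}
Suppose that the $\tau$-product $G$ has at most simple poles. For $\xi^{2N}=1$
put $\hat u(\xi)=\frac12\lim_{x\to1/\xi}(1-\xi x)G(x)$. Then
\begin{equation}\label{fourierexp}
u(n)=\sum_{\xi^{2N}=1}\hat u(\xi)\,\xi^n\qquad(n\geq1),
\end{equation}
and $\overline{\hat u(\xi)}=-(-1)^{B}\,\hat u(\xi)$, where $B=\sum_jb_j$.
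\end{lem}

\begin{proof}
We have $G(1/x)=(-1)^BG(x)$. In particular $G$ is finite at infinity, so it
differs by a constant from $\sum_\xi2\hat u(\xi)/(1-\xi x)$. This gives
\eqref{fourierexp}. Since $1/(1-\xi/x)=1-1/(1-\xi^{-1}x)$, the same functional
equation gives $-\hat u(\xi)=(-1)^B\hat u(\xi^{-1})$. Finally
$\hat u(\xi^{-1})=\overline{\hat u(\xi)}$, because $u$ is real.
\end{proof}

In this situation we use \eqref{fourierexp} to extend $u$ to a periodic function
on $\Z$. The congruence in \eqref{parity} then holds on all of $\Z$, and so do
flatness and alternation when they hold for $n\geq 1$.

\subsection{The two sets of sign changes}\label{XY}
To a $\tau$-product $G$ we attach
\[
X=\Big\{n\in\Z:\sum_{j\mid n,\ j\text{ odd}}b_j\text{ is odd}\Big\},\qquad
Y=\Big\{n\in\Z:\sum_{j\mid n,\ j\text{ even}}b_j\text{ is odd}\Big\}.
\]
The following facts are immediate and will be used without comment.
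\begin{itemize}
\item Whether $n\in X$ depends only on the type $\ty n$. In particular $X$ has
the odd period $M$, and $n\in X$ if and only if $2n\in X$.
\item The elements of $Y$ are even, and whether $n\in Y$ depends only on
$\gcd(n,N)$.
\item Both sets are stable under $n\mapsto-n$.
\item If $G$ is flat, the support of $u$ is the symmetric difference
$X\triangle Y$. We call it the \emph{support} of $G$.
\end{itemize}
When $X$ is nonempty, $m$ will denote its least positive element. It is a
divisor of $M$.

\section{Root squaring}\label{squaring}

Throughout this section $G$ is a flat $\tau$-product. Put
\[
G^+(x)=\prod_{j\text{ even}}\tau_j^{b_j}=1+2\sum_{n\geq1}v(n)x^n,\qquad
\epsilon=\prod_{j\text{ odd}}(-1)^{b_j}.
\]
Then $G^+(x)=H(x^2)$, where $H=\prod_j\tau_j^{b_{2j}}$ is again a
$\tau$-product. The substitution $x\mapsto-x$ inverts $\tau_j$ for odd $j$ and
fixes it for even $j$, and this proves \eqref{introsquare}. It follows that
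$G^+$ has at most simple poles. So $v$ extends to a periodic function
$\Z\to\Z$, which takes odd values exactly on $Y$.

\subsection{The correlation identity}

\begin{prop}\label{correlation}
For every $h\in\Z$,
\[
\mean\big[(-1)^nu(n)u(n+h)\big]=\epsilon\,\mean\big[v(n)v(n+h)\big].
\]
\end{prop}

\begin{proof}
Multiply \eqref{introsquare} by $(1-\xi x)^2$ and let $x\to1/\xi$. This gives
$\hat u(\xi)\hat u(-\xi)=\hat v(\xi)^2$. By the last assertion of Lemma
\ref{fourier}, applied to both $G$ and $G^+$, we can rewrite this as
\[
\hat u(\xi)\,\overline{\hat u(-\xi)}=\epsilon\,|\hat v(\xi)|^2 .
\]
Now multiply by $\xi^h$, sum over $\xi$, and apply Parseval's formula.
\end{proof}

\subsection{Flatness is inherited}

\begin{prop}\label{nesting}
The products $G^+$ and $H$ are flat. If $\epsilon=1$ then $X\cap Y=\emptyset$,
and if $\epsilon=-1$ then $Y\subset X$.
\end{prop}

\begin{proof}
We have $u^2=1_X+1_{Y\setminus X}-1_{Y\cap X}$. Since $X$ has odd period,
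$\mean[(-1)^n1_X(n)]=0$. Since $Y$ consists of even integers, Proposition
\ref{correlation} with $h=0$ gives
\[
\delta(Y)\leq\mean[v(n)^2]
=\epsilon\big(\delta(Y\setminus X)-\delta(Y\cap X)\big)\leq\delta(Y).
\]
So both inequalities are equalities. The first says that $v^2=1_Y$, and the
second gives the remaining assertions.
\end{proof}

In particular, the support of $H$ is $\{y/2:y\in Y\}$.

\section{The first sign changes}\label{lowest}

We keep $G$ flat and now look at the lowest terms of \eqref{introsquare}. Put
\[
E=\sum_{n>0\text{ even}}u(n)x^n,\qquad O=\sum_{n>0\text{ odd}}u(n)x^n,\qquad
T=\sum_{n>0}v(n)x^n,\qquad D=E-T .
\]
Then \eqref{introsquare} reads $(1+2E)^2-4O^2=(1+2T)^2$. We will use it in the
two forms
\begin{equation}\label{pyth}
E+E^2-O^2=T+T^2,\qquad D\,(1+2T+D)=O^2 .
\end{equation}
If $X$ is nonempty, then $O=\pm x^m+\cdots$, and so
\begin{equation}\label{Dlead}
D=x^{2m}+\text{higher terms}.
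\end{equation}
Note also that the coefficient $u(n)-v(n)$ of $D$ can equal $\pm2$ only when
$u(n)$ and $v(n)$ are both nonzero, that is, only when $n\in Y\setminus X$.

\subsection{The first non-multiple}

\begin{lem}\label{firstorder}
Suppose that $X$ is nonempty, and let $d$ be a divisor of $m$ with
$X\cup Y\not\subset d\Z$. Let $z$ and $y$ be the least positive elements of
$X\setminus d\Z$ and of $Y\setminus d\Z$, taken to be $\infty$ if the set is
empty. Then one of the following holds, with finite terms:
\[
\text{(i) } z=m+y;\qquad
\text{(ii) } m+z\in Y\setminus X;\qquad
\text{(iii) } 2m+y\in Y\setminus X.
\]
\end{lem}

\begin{proof}
For a power series $f$ write $f=f_0+f_1$, where $f_0$ collects the terms whose
exponent is divisible by $d$. The second equation in \eqref{pyth} gives
\[
\big(D_1(1+2T+D+D_0)\big)_1=\big(O_1(O+O_0)\big)_1-2D_0T_1 .
\]
The left side vanishes if $D_1=0$, and otherwise has the same lowest term as
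$D_1$.

If $z$ is finite then it is odd, and the first series on the right has lowest
term $\pm2x^{m+z}$. If $z=\infty$, that series vanishes. By \eqref{Dlead}, the
second series has lowest term $\pm2x^{2m+y}$, or vanishes if $y=\infty$. At
least one of $z,y$ is finite. Unless (i) holds, the two exponents are different,
and $D$ has coefficient $\pm2$ at the smaller of them. This gives (ii) or (iii).
\end{proof}

\begin{cor}\label{divides}
Suppose that $X$ is nonempty.
\begin{itemize}
\item[(a)] If $d\mid m$ and $Y\subset d\Z$, then $X\subset d\Z$.
\item[(b)] If $Y\subset X$, then $X\subset m\Z$.
\end{itemize}
\end{cor}

\begin{proof}
Each alternative in Lemma \ref{firstorder} produces an element of
$Y\setminus d\Z$, and this proves (a). For (b) take $d=m$. Alternatives (ii) and
(iii) are impossible because $Y\setminus X$ is empty, and (i) is impossible
because $z\leq y$.
\end{proof}

\subsection{Supports covered by two primes}

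\begin{lem}\label{twoprimes}
Let $p$ and $q$ be distinct odd primes. If the support of a flat $\tau$-product
lies in $p\Z\cup q\Z$, then it lies in $p\Z$ or in $q\Z$.
\end{lem}

\begin{proof}
We use induction on the largest $j$ with $b_j\neq0$, the case $G=1$ being
trivial. The odd part of a nonzero element of $X$ lies in the support. Hence
$X\subset p\Z\cup q\Z$, and therefore also $Y\subset p\Z\cup q\Z$. By
Proposition \ref{nesting} the inductive hypothesis applies to $H$, so we may
assume that $Y\subset p\Z$.

For a series $f$ whose exponents lie in $p\Z\cup q\Z$, let $f_p$ collect the
terms with exponent divisible by $p$ but not by $q$, and define $f_q$
symmetrically. The part of $f^2$ with exponents prime to $pq$ is $2f_pf_q$.
Since $T_q=0$, the first equation in \eqref{pyth} gives
\[
E_pE_q=O_pO_q .
\]

Suppose that the support lies neither in $p\Z$ nor in $q\Z$. Outside $p\Z$ it
coincides with $X$. So, if $z$ is the least positive element of
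$X\setminus p\Z$, then $\ord O_q=z$ and $\ord E_q=2z$. At least one of
$E_p,O_p$ is nonzero, and by the displayed equation both are. Comparing orders,
we find $z=\ord O_p-\ord E_p$. The right side is divisible by $p$ and the left
side is not, which is a contradiction.
\end{proof}

\section{Neighbouring sign changes}\label{neighbours}

\subsection{Setup}\label{setup}
In this section $G$ is an \emph{alternating} $\tau$-product for which $X$ and
$Y$ are \emph{nonempty and disjoint}. By Proposition \ref{nesting} we have
$\epsilon=1$. The goal is Proposition \ref{reduction}, which gives a criterion
for $m$ to divide every element of $Y$.

Put $\Ybar=Y+M\Z$. This set is disjoint from $X$, and whether $n\in\Ybar$
depends only on $\ty n$. Define
\begin{equation}\label{edef}
e=\min\{\gcd(z,y,M):z\in X,\ y\in Y\}.
\end{equation}
This is a divisor of $M$, and it is unchanged if $Y$ is replaced by $\Ybar$. For
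$z\in X$ and $y\in Y$ we have $\ty{z-y}\geq e$ and $z\neq y$. Therefore
\begin{equation}\label{spacing}
|z-y|\geq e,\qquad\text{and}\qquad|z-y|\geq2e\ \text{ if $z$ is even}.
\end{equation}

\begin{defn}\label{obstruction}
An \emph{obstruction} is a triple of integers $y,\ y+e',\ y+2e$ with
\[
e<e'<2e,\qquad y\in Y,\qquad y+e'\in X,\qquad y+2e\in X .
\]
\end{defn}

\subsection{Three terms of a progression}

\begin{lem}\label{three}
Let $c$ be uniformly distributed modulo $M$.
\begin{itemize}
\item[(a)] The distribution of $(\ty c,\ty{c+e},\ty{c+2e})$ is invariant under
all permutations of the three entries.
\item[(b)] Let $f_0,f_1,f_2$ be pairwise coprime divisors of $M/e$, and suppose
that $3\nmid M/e$ or $3\mid f_0f_1f_2$. Then the value $(ef_0,ef_1,ef_2)$
occurs.
\end{itemize}
\end{lem}

\begin{proof}
By the Chinese remainder theorem we may consider one prime $p\mid M$ at a time.
Let $p^k=\ty e_p$. If $p^k=M_p$, or if $p^k\nmid c$, the three entries have the
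same $p$-part.

Suppose then that $p^k<M_p$ and $p^k\mid c$. The integers $c$, $c+e$, $c+2e$ are
multiples of $p^k$ that are distinct modulo $p^{k+1}$, since $p$ is odd. So at
most one of the three $p$-parts exceeds $p^k$. For $l>k$, the event that a
specified entry has $p$-part $p^l$ therefore determines the other two
$p$-parts. Its probability does not depend on which entry is specified, and it
is positive when $p^l\leq M_p$. The only remaining value is $(p^k,p^k,p^k)$,
which occurs when $p\geq5$. Both assertions follow.
\end{proof}

For periodic sets $A,B,C$ we write
\[
[ABC]=\delta\{n:n\in A,\ n+e\in B,\ n+2e\in C\},
\]
with $*$ standing for $\Z$. Let $\kappa(c)$ be the proportion of the class
$c+M\Z$ that lies in $Y$. It depends only on $\ty c$. Since $X$ has period $M$,
we have for instance $[YXX]=\mean[\kappa(c)1_X(c+e)1_X(c+2e)]$. So Lemma
\ref{three}(a) gives
\begin{equation}\label{exchange}
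[XYX]=[YXX],\qquad[Y{*}X]=[YX{*}].
\end{equation}

\subsection{Correlations at short distance}
Let $h>0$ be even. For a periodic set $Z$ put
\[
s_Z^h(n)=
\begin{cases}
(-1)^{\#(Z\cap(n,n+h])}&\text{if $n\in Z$ and $n+h\in Z$},\\
0&\text{otherwise}.
\end{cases}
\]
Because $G$ is alternating, $u(n)u(n+h)=s^h_{X\cup Y}(n)$.

\begin{lem}\label{short}
For even $h$ with $0<h<2e$ we have $\mean[v(n)v(n+h)]=\mean[s^h_Y(n)]$. If there
is no obstruction, then also
\[
\mean[v(n)v(n+2e)]=\mean[s^{2e}_Y(n)]+2\big([YXX]+[YXY]-[YX{*}]\big).
\]
\end{lem}

\begin{proof}
Let $h\leq2e$ be even. By Proposition \ref{correlation}, we must compute the
mean of $(-1)^ns^h_{X\cup Y}(n)$. We sort the pairs $(n,n+h)$ according to the
sets containing their two ends, and use \eqref{spacing} throughout.

\emph{Both ends in $X$.} Here $s^h_{X\cup Y}(n)=s^h_X(n)$ unless a point of $Y$
lies between the ends. This can happen only if $h=2e$ and the point is $n+e$.
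In that case $n$ is odd and no other point of $X\cup Y$ lies between the ends,
so $(-1)^ns^h_{X\cup Y}(n)=-1$, whereas $(-1)^ns^h_X(n)=1$. The function
$s^h_X$ has odd period, so $\mean[(-1)^ns^h_X(n)]=0$. These pairs therefore
contribute $0$ if $h<2e$, and $-2[XYX]$ if $h=2e$.

\emph{Both ends in $Y$.} Here $n$ is even, and $s^h_{X\cup Y}(n)=s^h_Y(n)$
unless $h=2e$ and $n+e\in X$. In that case no other point lies between the ends,
so $s^h_{X\cup Y}(n)=1$ and $s^h_Y(n)=-1$. These pairs contribute
$\mean[s^h_Y(n)]$, with an additional $2[YXY]$ if $h=2e$.

\emph{One end in each set.} Both ends are even, so this requires $h=2e$. Suppose
that $n\in Y$ and $n+2e\in X$. No point of $Y$ lies strictly between the ends,
because $n+2e$ is even. No point of $X$ lies in $(n,n+e)$. None lies in
$(n+e,n+2e)$ either, as there is no obstruction. So $s^h_{X\cup Y}(n)$ is $1$ if
$n+e\in X$ and $-1$ otherwise, and these pairs contribute $2[YXX]-[Y{*}X]$. The
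pairs in the opposite order contribute the same amount, by the symmetry
$n\mapsto-n$.

Adding the contributions and using \eqref{exchange} gives the result.
\end{proof}

\begin{prop}\label{equality}
Suppose that there is no obstruction. Let $y\in Y$ and $y+e\in X$. Then:
\begin{itemize}
\item[(a)] $y+2e\in X\cup Y$;
\item[(b)] if $y+2e\in Y$, then $v(y+2e)=-v(y)$.
\end{itemize}
\end{prop}

By the symmetry $n\mapsto-n$, assertion (a) also holds with $-e$ in place of $e$.

\begin{proof}
Recall that $v$ is $\pm1$ on $Y$ and $0$ elsewhere. Call a pair of consecutive
elements of $Y$ \emph{bad} if $v$ takes the same value at both. Let $\eta(h)$ be
the density of those $n$ for which $(n,n+h)$ is a bad pair.

Suppose that there is no bad pair at distance less than $h$. Then
$v(n)v(n+h)=s^h_Y(n)$, except when $(n,n+h)$ is itself a bad pair, in which case
the two sides are $1$ and $-1$. Hence
\[
\mean[v(n)v(n+h)]-\mean[s^h_Y(n)]=2\eta(h).
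\]
By Lemma \ref{short} and induction on $h$, we get $\eta(h)=0$ for $h<2e$, and
then
\[
0\leq\eta(2e)=[YXX]+[YXY]-[YX{*}]\leq0 .
\]
The last inequality holds because $X$ and $Y$ are disjoint. Equality on the
right is (a). Equality on the left gives (b), since in that situation $y$ and
$y+2e$ are consecutive in $Y$ by \eqref{spacing}.
\end{proof}

\subsection{Divisibility by the least element}
We first strengthen Proposition \ref{equality}(a) so that powers of $2$ no
longer matter.

\begin{lem}\label{alleven}
Suppose that there is no obstruction. If $c\in\Ybar$, $c+e\in X$ and
$c+2e\notin X$, then $Y$ contains every even integer of type $\ty{c+2e}$.
\end{lem}

\begin{proof}
Neither $c$ nor $c+2e$ lies in $X$. By Proposition \ref{equality}(a), used in
both directions, translation by $2e$ is a bijection
\[
Y\cap(c+M\Z)\longrightarrow Y\cap(c+2e+M\Z)
\]
between nonempty sets. Since $e$ is odd, it interchanges the residues $0$ and
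$2$ modulo $4$.

In any class modulo $M$, either all or none of the integers congruent to $2$
modulo $4$ lie in $Y$. By the bijection, the same holds for the multiples of $4$
in our two classes. So there are two possibilities. In the first, $Y$ contains
all even members of both classes, and this gives the lemma. In the second, $Y$
meets one class exactly in its members congruent to $2$ modulo $4$, and the
other exactly in its multiples of $4$.

To exclude the second possibility, let $X_H$ and $Y_H$ be the sets attached to
the flat product $H$, whose support is $\{y/2:y\in Y\}$. This support would meet
one class modulo $M$ exactly in its odd members. The even members of that class
then lie in $Y_H\cap X_H$. It would meet another class exactly in its even
members, and these lie in $Y_H\setminus X_H$. This contradicts Proposition
\ref{nesting} for $H$.
\end{proof}

\begin{prop}\label{reduction}
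If there is no obstruction, then $Y\subset m\Z$.
\end{prop}

\begin{proof}
We first show that $e\in X\cup\Ybar$. By \eqref{edef} there are coprime divisors
$f_0,f_1$ of $M/e$ with $ef_0\in\Ybar$ and $ef_1\in X$. Whenever Lemma
\ref{three}(b) applies to $(f_0,f_1,f_2)$, Lemma \ref{alleven} shows that
$ef_2\in X\cup\Ybar$. If $3\nmid M/e$ or $3\mid f_0f_1$, we take $f_2=1$.
Otherwise we take $f_2=3$ and find that $3e\in X\cup\Ybar$. We may then replace
$f_0$ or $f_1$ by $3$, and we are in the previous case.

Suppose that $e\in X$. Then $m\leq e\leq\gcd(m,y,M)$ for every $y\in Y$, so
$Y\subset m\Z$, as required.

It remains to rule out $e\in\Ybar$. In that case $\gcd(m,e)\geq e$, so $e$
divides $m$. Also $e\neq m$, because $X$ and $\Ybar$ are disjoint. The integers
$m-e$ and $m+e$ are even and lie strictly between $0$ and $2m$. Neither belongs
to $X$, since its half would be a positive element of $X$ smaller than $m$.

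One of $m-e$, $m$, $m+e$ is divisible by $3e$. So we can choose
$m'\in\{m-e,m+e\}$ such that Lemma \ref{three}(b) applies to
$(1,\ m/e,\ \ty{m'}/e)$. Lemma \ref{alleven} then gives $m'\in Y$. By
Proposition \ref{equality}(a), both $m-e$ and $m+e$ lie in $Y$.

By \eqref{spacing}, the points $m-e$, $m$, $m+e$ are consecutive in the support
of $G$. Since $G$ is alternating, $u(m-e)=u(m+e)$. By \eqref{Dlead}, $u$ and $v$
agree at all even integers strictly between $0$ and $2m$. Hence
$v(m-e)=v(m+e)$, which contradicts Proposition \ref{equality}(b).
\end{proof}

\section{The length of a counterexample}\label{main}

\begin{thm}\label{mainthm}
Let $N=2^tM$ with $M$ odd, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $M$ has at most four distinct prime factors;
\item[(b)] $M$ has five distinct prime factors and $M<19\rad(M)$;
\item[(c)] $M$ has no two divisors $e,e'$ with $e<e'<2e$;
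\item[(d)] $4\nmid N$.
\end{itemize}
Then every cyclotomic Littlewood polynomial of length $N$ has the form
\eqref{BCform}. In particular, this is so for all $N<1\,021\,020$.
\end{thm}

The idea is that a shortest counterexample must contain an obstruction, and an
obstruction forces every element of $X$ to share an odd prime with every element
of $Y$. The results of \S\ref{lowest} show that this takes many primes.

The last assertion follows from the others. Indeed, if $4\mid N$ and
$N<1\,021\,020$, then $M<255\,255=3\cdot5\cdot7\cdot11\cdot13\cdot17$. So $M$
has at most five prime factors, and if it has five then
$M/\rad(M)<255\,255/15\,015=17$.

\subsection{A shortest counterexample}\label{shortest}
The set of $N$ satisfying at least one of (a)--(d) is closed under passing to
divisors. Suppose that the theorem is false, and let $P$ be a counterexample
whose length $N$ is as small as possible in this set. Then $N\geq2$. The family
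\eqref{BCform} is stable under $P\mapsto-P$ and $x\mapsto-x$, so we may assume
that $a_0=a_1=1$. Let $G$ be the alternating product of Lemma \ref{product}.

For no prime $p\mid N$ does the support of $G$ lie in $p\Z$. If it did, we would
have $P=\Phi_p(x)P_1(x^p)$, where $P_1$ is a cyclotomic Littlewood polynomial of
length $N/p$. By minimality $P_1$ would have the form \eqref{BCform}, and then
so would $P$.

It follows that $X$ is nonempty, because $Y$ consists of even integers and is
empty when $N$ is odd. Since $u(1)=0$, we have $m>1$. Corollary \ref{divides}(b)
shows that $Y\not\subset X$. By Proposition \ref{nesting}, the sets $X$ and $Y$
are therefore nonempty and disjoint, and we are in the situation of
\S\ref{setup}.

Let $S$ be the set of primes of $M$ that divide every element of $Y$, and let
$U$ be the set of the other primes of $M$. By Corollary \ref{divides}(a),
\begin{equation}\label{mU}
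\text{every prime factor of $m$ lies in $U$.}
\end{equation}
In particular $Y\not\subset m\Z$, so by Proposition \ref{reduction} there is an
obstruction. We fix one, and write it as
\[
y_0\in Y,\qquad y_0+e'\in X,\qquad y_0+2e\in X .
\]

We have $\ty{e'}\geq e>e'/2$, so $e'$ divides $M$. Thus \emph{(c) fails}. The
inequalities $e<e'<2e$ also show that $e>1$.

Next we show that \emph{(d) fails}. If $4\nmid N$, then $H$ has no factors of
even index. Its support is nonempty, and by Corollary \ref{divides}(b) the least
positive element $k$ of this support divides all the others. Thus $2k\in Y$ and
$Y\subset k\Z$. But $\gcd(m,k)\geq e>1$, and this contradicts \eqref{mU}.

\subsection{Covers}\label{covers}
Call a set of primes of $M$ a \emph{cover} if every element of $Y$ is divisible
by at least one of them. Lemma \ref{twoprimes}, applied to $H$, shows that
\begin{equation}\label{threeprimes}
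\text{a cover contained in $U$ has at least three elements.}
\end{equation}
We have two sources of covers.

First, for every $z\in X$ the primes dividing $\ty z$ form a cover, because
$e>1$.

Second, let $z$ and $z'$ be the two points $y_0+e'$ and $y_0+2e$, in either
order. Then
\[
A(z)=\{p\mid M:\ \ty z_p>\ty{z'}_p\}
\]
is a cover. Indeed, if some $y\in Y$ were divisible by none of these primes,
then $\gcd(z,y,M)$ would divide both $z$ and $z'$. It would then be at most
$2e-e'<e$, contrary to \eqref{edef}. The covers $A(z)$ and $A(z')$ are disjoint.

If $S$ is empty, \eqref{threeprimes} now shows that $M$ has at least six prime
factors. Then (a) and (b) both fail, which is a contradiction. So $S$ is
nonempty.

We claim that
\begin{equation}\label{avoid}
\text{for each $p\in U$, some $z\in X$ is prime to $p$ and to all primes of $S$.}
\end{equation}
If $p\nmid m$, we take $z=m$. If $p\mid m$, we apply Lemma \ref{firstorder} with
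$d=p$. Alternative (iii) would make the primes of $S$ divide $2m$, contrary to
\eqref{mU}. In the other two alternatives, $z-m$ or $z+m$ lies in $Y$. So
$z\equiv\pm m\not\equiv0$ modulo every prime of $S$, and $p\nmid z$ by
construction. This proves the claim.

By \eqref{avoid}, the set $U\setminus\{p\}$ is a cover for every $p\in U$. Since
$U$ is nonempty, \eqref{threeprimes} gives $\#U\geq4$. So $M$ has at least five
prime factors, and \emph{(a) fails}.

\subsection{Five primes}
Only (b) remains. In this case $S=\{s\}$ and $\#U=4$, and the odd integer
$\rho=M/\rad(M)$ is at most $17$. By \eqref{threeprimes}, for any two primes of
$U$ there is an element of $Y$ prime to both. We record three further facts.
\begin{itemize}
\item[(1)] \emph{Every element of $Y$ is divisible by at least two primes of
$U$.} This is because every three-element subset of $U$ is a cover.
\item[(2)] \emph{We have $M_q\geq e$ for every $q\in U$.} Take $z\in X$ prime to
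$s$ and to one prime of $U\setminus\{q\}$, and take $y\in Y$ prime to the other
two primes of $U\setminus\{q\}$. Then $\gcd(z,y,M)$ is a power of $q$.
\item[(3)] \emph{We have $m\geq35e$.} By \eqref{mU} and \eqref{threeprimes}, $m$
has at least three prime factors, all in $U$. The product of the two largest is
at least $35$. If $y\in Y$ is prime to both, then $e\leq\gcd(m,y,M)\leq m/35$.
\end{itemize}

Label the two points $z,z'$ of the obstruction so that $s\notin A(z)$. Then
$A(z)$ contains three primes $q_1,q_2,q_3$ of $U$. Let $p$ be the fourth prime
of $U$. The cover $A(z')$ is contained in $\{s,p\}$, so it contains $s$, and
therefore $s\mid z'$. Note also that one of $\gcd(z,y_0,M)$ and
$\gcd(z',y_0,M)$ divides $e$, and the other divides $e'$. Both are less than
$2e$.

Suppose first that $p\mid y_0$. Then $s$ and $p$ divide $y_0$, while
$\ty{z'}_{q_i}<M_{q_i}$ for each $i$. Hence $\ty{z'}/\gcd(z',y_0,M)$ divides
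$\rho$. But $\ty{z'}\in X$, so $\ty{z'}\geq m$. By (3) this quotient exceeds
$35/2$, which is a contradiction.

Suppose finally that $p\nmid y_0$. By (1), two of the $q_i$ divide $y_0$, say
$q_1<q_2$. They also divide $z$, so $q_1q_2$ divides $\gcd(z,y_0,M)$, and
$q_1q_2<2e$. Each of them is then smaller than $e$, and by (2) each divides
$\rho$. Since $\rho\leq17$, this forces $q_1=3$, $q_2=5$ and $\rho=15$. Thus
$M_3=9$, and the inequalities $15<2e$ and $e\leq M_3$ give $e=9$. Now
$\gcd(z,y_0,M)$ is divisible by $5$, and $\gcd(z',y_0,M)$ is divisible by the
prime $s\neq3$. So neither divides $e$, which is again a contradiction.

Thus (b) fails as well, and Theorem \ref{mainthm} is proved. \qed

\begin{rem}\label{remaining}
The argument of \S\ref{shortest} that disposes of (d) would prove the conjecture
for every $N$, given the following statement: \emph{the least positive element
of the support of a nontrivial flat $\tau$-product divides all the others.} We
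have not been able to prove this. The difficulty is that $H$ is only known to be
flat, whereas \S\ref{neighbours} needs alternation.

Nor can Lemma \ref{twoprimes} be extended to three primes by looking at a few
low-order terms. For distinct odd primes $p$ and $q$, the product
\[
\tau_p\tau_q\tau_{p+q}=\tau_p+\tau_q-\tau_{p+q}
\]
involves only multiples of $p$, $q$ and $p+q$, and it first fails to be flat in
degree $pq$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{AC}
S.~Akhtari and S.~Choi,
\emph{Cyclotomic Littlewood polynomials},
J. Number Theory \textbf{128} (2008).

\bibitem{BC}
P.~Borwein and K.-K.~S.~Choi,
\emph{On cyclotomic polynomials with $\pm1$ coefficients},
Experiment. Math. \textbf{8} (1999), no.~4, 399--407.

\bibitem{HC}
S.~Hong and W.~Cao,
\emph{Notes on a Borwein and Choi's conjecture of cyclotomic polynomials with
coefficients $\pm1$},
arXiv:1807.11693.

\bibitem{Th}
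R.~Thangadurai,
\emph{A note on a conjecture of Borwein and Choi},
Arch. Math. (Basel) \textbf{78} (2002).

\end{thebibliography}

\end{document}
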